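\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Short proofs of the Colbois--Savo eigenvalue bounds\\ for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ball}{{\cal B}}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Colbois and Savo on the
Neumann spectrum of the magnetic Laplacian. Their Weyl-type upper bound for all
eigenvalues is obtained by summing one inequality over a covering by equal
balls, without constructing disjointly supported test functions. Their sharp
lower bound on a Riemannian cylinder and its equality case are both read off
from one identity. For plane annuli bounded by convex curves, a different choice
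of foliation shortens their argument and improves the estimate.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a compact domain, with smooth and possibly empty boundary, in a
complete Riemannian manifold $(M^n,g)$. A smooth real $1$-form $A$ on $\Omega$,
the \emph{potential}, determines the quadratic form
$$
Q_A(u)=\int_\Omega\abs{du-iuA}^2,\qquad u\in H^1(\Omega,{\bf C}).
$$
The corresponding operator is the \emph{magnetic Laplacian} $\Delta_A$ with
magnetic Neumann conditions. We write its eigenvalues as
$0\le\lambda_1(\Omega,A)\le\lambda_2(\Omega,A)\le\cdots$.

The paper \cite{CS1} of Colbois and Savo has two independent main results: an
upper bound for every $\lambda_k$ under a lower Ricci bound, and a lower bound
for $\lambda_1$ on cylinders which is attained only by Riemannian products. The
purpose of this note is to prove both, at full strength, by simpler arguments.

For the upper bound, the obstacle is that the volume of $\Omega$ need not be
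doubling. Arguments with disjoint balls, which work for closed manifolds
\cite{Bu} and convex domains \cite{Fu}, therefore do not apply directly. The
proof in \cite{CS1} relies on the decomposition theorem of Colbois and Maerten
\cite{CM}, which inductively builds separated sets of controlled volume out of
volume-maximizing unions of balls. It continues with two rounds of selection
among these sets and a separate discussion of small $k$. The later version for
closed manifolds in \cite{CEIS} is deduced from general estimates for
Schr\"odinger operators, such as those of \cite{Ha}. We need no decomposition and
no selection, because we let the test functions overlap and add up what they
give. The idea of averaging over non-orthogonal test functions is due to
Kr\"oger \cite{Kr}, and was formalized by Harrell and Stubbe \cite{HS}. It is
applied on general manifolds in \cite{EHIS}, with plane waves and a constant
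defined through isometric embeddings. The observation here is that, applied to
ordinary cut-off functions, it gives constants depending only on the dimension.

For cylinders, the inequality comes from slicing into circles, an idea which we
take from \cite{CS1}. The long part is the equality case. Both in \cite{CS1} and
in the journal version \cite{CS2} it takes four preparatory steps, with the
eigenfunctions of a circle in an arbitrary gauge and a lemma on a functional
equation worked out in appendices. We replace all of this by the remark that the
amplitude of a sinusoid does not depend on how the line is parametrized. This
handles all non-integral fluxes at once.

In the rest of the introduction we fix notation and state the results. The
proofs are in Sections \ref{upper} and \ref{lower}; they use no statement from
the papers just mentioned.

\subsection{Preliminary facts and notation}\label{prelim}

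We denote volume by $\abs{\cdot}$ and the $L^2(\Omega)$-norm by $\norm{\cdot}$.
The \emph{flux} of $A$ across a loop $c$ is $\frac1{2\pi}\oint_cA$. A form is
\emph{tangential} if its contraction with the normal to $\partial\Omega$
vanishes. Let ${\rm Har}_1(\Omega)$ be the space of closed, co-closed, tangential
$1$-forms, and let ${\cal L}_{\Z}$ be the lattice of those whose fluxes are all
integers. The $L^2$-distance from $h$ to this lattice is written
$d(h,{\cal L}_{\Z})$.

Since $Q_{A+d\phi}(e^{i\phi}u)=Q_A(u)$, the exact part of $A$ has no effect on
the spectrum. By the Hodge decomposition \cite{Sc}, nothing is lost in assuming
\begin{equation}\label{hodge}
A=h+\delta\xi,\qquad h\in{\rm Har}_1(\Omega),\quad
\xi\ \text{a tangential $2$-form}.
\end{equation}
The first eigenvalue $\lambda_{1,1}(\Omega)$ of the Hodge Laplacian on co-exact
$1$-forms, with absolute boundary conditions, is the best constant in the
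inequality $\lambda_{1,1}(\Omega)\norm{\delta\xi}^2\le\norm{d\delta\xi}^2$ for
such $\xi$.

The open ball of $M$ with center $y$ and radius $R$ is denoted by $\ball(y,R)$.
Suppose that ${\rm Ric}\ge-(n-1)a^2$ with $a\ge0$, and let $v_a(R)$ be the volume
of an $R$-ball in the simply connected space form of curvature $-a^2$. The
Bishop--Gromov theorem \cite{Ch} says that $\abs{\ball(y,R)}/v_a(R)$ is at most
$1$ and is non-increasing in $R$. We have
$v_0(R)\le v_a(R)\le e^{(n-1)aR}v_0(R)$ and $v_0(R)\le(2R)^n$. Hence, with
$N=10^ne^{5(n-1)}$,
\begin{equation}\label{bg}
\abs{\ball(y,2r)}\le Nr^n,\qquad
\abs{\ball(y,5r)}\le N\abs{\ball(y,r/2)}\qquad\text{whenever } ar\le1.
\end{equation}

\subsection{Upper bounds}

\begin{thm}[\cite{CS1}]\label{thmupper}
Assume ${\rm Ric}(M,g)\ge-(n-1)a^2$. For $A$ as in \eqref{hodge}, put
$$
\Gamma=\frac1{\abs\Omega}\left(\frac{\norm{dA}^2}{\lambda_{1,1}(\Omega)}
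+d(h,{\cal L}_{\Z})^2\right).
$$
Then, for all $k\ge1$,
$$
\lambda_k(\Omega,A)\le c_1\Gamma+c_2a^2+c_3\left(\frac k{\abs\Omega}\right)^{2/n},
$$
where $c_1=c_2=2N$ and $c_3=2N(2N^2)^{2/n}$ depend only on $n$.
\end{thm}

The case $A=0$ is the main theorem of \cite{CM}, so that result is reproved here
as well.

\subsection{Lower bounds}

Now let $\Omega$ be a \emph{Riemannian cylinder}, that is, $[0,1]\times{\bf S}^1$
with an arbitrary smooth metric, and let $\Sigma_1,\Sigma_2$ be its boundary
circles. Choose a smooth function $\psi$ which is constant on each $\Sigma_i$ and
whose gradient vanishes nowhere. Set
$$
K=\frac{\max\abs{\nabla\psi}}{\min\abs{\nabla\psi}},\qquad
L=\text{the largest length of a level curve of }\psi.
$$
A closed potential $A$ has the same flux $\Phi^A$ across all the level curves.
We write $d(\Phi^A,\Z)$ for its distance to the nearest integer.

\begin{thm}[\cite{CS1}]\label{thmcyl}
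Let $A$ be a closed $1$-form on a Riemannian cylinder $\Omega$.
\begin{enumerate}
\item[a)] One has
$\displaystyle\lambda_1(\Omega,A)\ge\frac{4\pi^2}{KL^2}\,d(\Phi^A,\Z)^2$.
\item[b)] Suppose $\Phi^A\notin\Z$. Then equality holds exactly when $\Omega$ is
the Riemannian product of an interval and a circle, and $\psi$ is an affine
function of the interval coordinate.
\end{enumerate}
\end{thm}

The conditions on $\Phi^A$ and $\psi$ in b) are left implicit in \cite{CS1}, and
both are necessary. For integral flux the two sides vanish on every cylinder,
while for non-integral flux a product foliated with $K>1$ gives strict
inequality.

As in \cite{CS1}, part a) has an application to plane domains.

\begin{thm}\label{thmann}
Let $\Omega\subset\R^2$ be the annulus between an inner convex curve $\Sigma_1$
and an outer convex curve $\Sigma_2$ of length $L$. Let $\beta$ and $B$ be the
minimum and the maximum of $d(y,\Sigma_1)$ for $y\in\Sigma_2$. Then every closed
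potential $A$ satisfies
$$
\lambda_1(\Omega,A)\ge\frac{4\pi^2}{L^2}\,\frac\beta B\,d(\Phi^A,\Z)^2.
$$
\end{thm}

Equivalently, $\beta$ and $B$ are the extreme lengths of the segments which leave
$\Sigma_1$ orthogonally and end on $\Sigma_2$. The estimate in \cite{CS1,CS2} has
the smaller factor $\beta^2/B^2$. A bound linear in $\beta/B$ is proved in
\cite{CS3}, where this order is also shown to be optimal. There the constant
$4\pi^2$ is replaced by a smaller one depending on the shape of $\Sigma_2$, or by
$\pi^2$ under an additional hypothesis.

\section{Upper bounds}\label{upper}

This section contains the proof of Theorem \ref{thmupper}. Fix $k$, abbreviate
$\lambda_j=\lambda_j(\Omega,A)$, and define $r>0$ by
\begin{equation}\label{radius}
\frac1{r^2}=a^2+\left(\frac{2N^2k}{\abs\Omega}\right)^{2/n},
\qquad\text{so that}\qquad ar\le1,\quad N^2r^nk\le\frac{\abs\Omega}2 .
\end{equation}

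\medskip\noindent
\textbf{Step 1: the phase.} Following \cite{CS1}, take $\omega\in{\cal L}_{\Z}$
nearest to $h$ and put $\chi(x)=\exp(i\int_{x_0}^x\omega)$ for a fixed
$x_0\in\Omega$. This is well defined because $\omega$ has integral fluxes, and it
satisfies $\abs\chi=1$ and $d\chi=i\chi\omega$. So, for every real Lipschitz
function $f$,
\begin{equation}\label{phase}
Q_A(f\chi)=\int_\Omega\big(\abs{df}^2+Vf^2\big),\qquad V=\abs{A-\omega}^2 .
\end{equation}
By Green's formula the closed form $h-\omega$ is orthogonal to $\delta\xi$. As
$d\delta\xi=dA$, we get
\begin{equation}\label{mean}
\int_\Omega V=\norm{h-\omega}^2+\norm{\delta\xi}^2\le\Gamma\abs\Omega .
\end{equation}

\medskip\noindent
\textbf{Step 2: one ball.} Let $(u_j)$ be an orthonormal basis of
eigenfunctions, and put $\rho=\sum_{j<k}\abs{u_j}^2$, so that
$\int_\Omega\rho=k-1$. Every $u\in H^1(\Omega,{\bf C})$ satisfies
$Q_A(u)=\sum_j\lambda_j\abs{\scal u{u_j}}^2$, and therefore
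\begin{equation}\label{bessel}
\lambda_k\norm u^2\le Q_A(u)+\lambda_k\sum_{j<k}\abs{\scal u{u_j}}^2 .
\end{equation}
Given $y\in\Omega$, take $u=f\chi$ with $f=\min\{1,(2-d(y,\cdot)/r)_+\}$. The
function $f$ equals $1$ on $\ball(y,r)$, vanishes outside $\ball(y,2r)$, and has
$\abs{df}\le1/r$. By the Cauchy--Schwarz inequality and \eqref{bg},
$$
\abs{\scal u{u_j}}^2\le Nr^n\int_{\Omega\cap\ball(y,2r)}\abs{u_j}^2 .
$$
Thus \eqref{phase} and \eqref{bessel} give
\begin{equation}\label{local}
\lambda_k\,\abs{\Omega\cap\ball(y,r)}\le
\int_{\Omega\cap\ball(y,2r)}\Big(\frac1{r^2}+V+\lambda_kNr^n\rho\Big).
\end{equation}

\medskip\noindent
\textbf{Step 3: summation.} Let $Y\subset\Omega$ be a maximal set of points at
mutual distance at least $r$ in $M$. It is finite, and the balls $\ball(y,r)$,
$y\in Y$, cover $\Omega$. A point $x$ belongs to $\ball(y,2r)$ for at most $N$
points $y\in Y$. Indeed, for these $y$ the balls $\ball(y,r/2)$ are disjoint and
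$\ball(y,r/2)\subset\ball(x,3r)\subset\ball(y,5r)$, so by \eqref{bg} each of them
occupies at least $1/N$ of the volume of $\ball(x,3r)$.

Summing \eqref{local} over $Y$, and using \eqref{mean} and \eqref{radius}, we
obtain
$$
\lambda_k\abs\Omega\le N\Big(\frac1{r^2}+\Gamma\Big)\abs\Omega+\lambda_kN^2r^nk
\le N\Big(\frac1{r^2}+\Gamma\Big)\abs\Omega+\frac12\lambda_k\abs\Omega .
$$
Hence $\lambda_k\le2N(\Gamma+r^{-2})$, which is the assertion. \qed

\section{A lower bound for cylinders}\label{lower}

We prove Theorem \ref{thmcyl} and then deduce Theorem \ref{thmann}. Write
$\Phi=\Phi^A$ and $\mu=\frac{2\pi}L\,d(\Phi,\Z)$, so that the bound to be proved
is $\lambda_1\ge\mu^2/K$.

\subsection{Proof of the lower bound}

Since $\psi$ has no interior extremum, an affine change makes its range $[0,1]$,
with $\Sigma_1=\{\psi=0\}$ and $\Sigma_2=\{\psi=1\}$. Transporting a
parametrization of $\Sigma_1$ by the flow of $\nabla\psi/\abs{\nabla\psi}^2$, we
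get coordinates $(r,t)\in[0,1]\times\R/\Z$ in which $\psi=r$ and
$$
g=p^2dr^2+\theta^2dt^2,\qquad p=\frac1{\abs{\nabla\psi}},\quad\theta>0 .
$$
If $p_0=\min p$ and $p_1=\max p$, then $K=p_1/p_0$.

We remove the potential by passing to a covering space, a standard device
(compare \cite{HHHO}). On the strip $[0,1]\times\R$ we have $A=d\phi$, with
$\phi(r,t+1)=\phi(r,t)+2\pi\Phi$. The substitution $v=e^{-i\phi}u$ identifies
smooth functions $u$ on $\Omega$ with smooth functions $v$ on the strip such that
\begin{equation}\label{twist}
v(r,t+1)=e^{-2\pi i\Phi}v(r,t),
\end{equation}
and it gives $\abs v=\abs u$ and $\abs{dv}=\abs{du-iuA}$.

Fix $r$. Let $s$ be arc-length on the line $\{r\}\times\R$, so that
$ds=\theta\,dt$ along it, and let $\ell\le L$ be the length of the curve
$\{\psi=r\}$. By \eqref{twist}, $e^{2\pi i\Phi s/\ell}v$ is $\ell$-periodic in
$s$. Hence
$$
v=\sum_{j\in\Z}\alpha_je^{i\kappa_js},\qquad
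\kappa_j=\frac{2\pi(j-\Phi)}\ell,\qquad\abs{\kappa_j}\ge\mu ,
$$
and Parseval's formula yields
$$
E(r):=\int_0^\ell\big(\abs{v_s}^2-\mu^2\abs v^2\big)\,ds
=\ell\sum_j(\kappa_j^2-\mu^2)\abs{\alpha_j}^2\ge0 .
$$
If $E(r)=0$, only the frequencies $\pm\mu$ occur, so $v_{ss}=-\mu^2v$ on that
line.

Let $v_r$ denote the derivative at fixed $t$. Integrating over one period, we
have $\norm u^2=\iint p\abs v^2\,ds\,dr$ and
$Q_A(u)=\iint(p^{-1}\abs{v_r}^2+p\abs{v_s}^2)\,ds\,dr$. Since $p_1/K=p_0$, it
follows that
\begin{equation}\label{identity}
\begin{aligned}
Q_A(u)-\frac{\mu^2}K\norm u^2
={}&\iint\Big(\frac{\abs{v_r}^2}p+(p-p_0)\abs{v_s}^2
+\frac{\mu^2}K(p_1-p)\abs v^2\Big)\,ds\,dr\\
&+p_0\int_0^1E(r)\,dr .
\end{aligned}
\end{equation}
All four terms on the right are non-negative, which proves a). \qed

\subsection{Proof of the equality case}

Suppose that $\mu>0$ and $\lambda_1=\mu^2/K$. Take a first eigenfunction $u$,
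multiplied by $i$ if necessary so that $w={\rm Re}\,v$ is not identically zero.
Each term on the right of \eqref{identity} vanishes, so by continuity
$$
w_r=0,\qquad w_{ss}=-\mu^2w,\qquad(p_1-p)\,w=0
$$
on the whole strip. The first equation says that $w=w(t)$. By the second, on each
line $\{r\}\times\R$ the function $w$ is a sinusoid $c\cos(\mu s+b)$. Its
amplitude is $c=\sup_t\abs{w(t)}>0$, which \emph{does not depend on $r$}. The
relation $w_s^2=\mu^2(c^2-w^2)$ thus reads
$$
w'(t)^2=\mu^2\,\theta(r,t)^2\,\big(c^2-w(t)^2\big).
$$
Outside the discrete set of $t$ where $w(t)\in\{0,\pm c\}$, this shows that
$\theta$ is independent of $r$, and the third equation shows that $p=p_1$. Both
facts extend to all $t$ by continuity. Therefore
$g=p_1^2dr^2+\theta(t)^2dt^2$ is a product metric, and $\psi=r$ is affine in the
interval coordinate.

Conversely, on a product with such a $\psi$, the function $p$ is constant,
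$\ell=L$, and $s$ can be taken to depend on $t$ alone. Let $j$ be an integer
nearest to $\Phi$. Then $v=e^{i\kappa_js}$ satisfies \eqref{twist} and makes the
right side of \eqref{identity} vanish, so equality holds in a). \qed

\subsection{Proof of Theorem \ref{thmann}: plane annuli}

Let $G\subset F$ be the convex bodies bounded by $\Sigma_1$ and $\Sigma_2$. We
foliate $\Omega$ by the boundaries of the Minkowski combinations
$C_r=(1-r)G+rF$, $0\le r\le1$. The elementary properties of support functions
used below can be found in \cite{Sn}.

Put $e(t)=(\cos t,\sin t)$ and $h_r(t)=\max_{z\in C_r}\scal z{e(t)}$. Then
$h_r=h_0+rm$, where $m=h_1-h_0$. The body $F$ contains the $\beta$-neighborhood of
$G$ and lies in its closed $B$-neighborhood, so
$$
\beta\le m\le B .
$$

Assume first that both curves have positive curvature. Then $h_r$ is smooth,
$h_r+h_r''>0$, and $\partial C_r$ is parametrized by $X(r,t)=h_re+h_r'e'$ for
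$t\in\R/2\pi\Z$. Differentiating,
$$
X_t=(h_r+h_r'')\,e',\qquad\scal{X_r}e=m>0,
$$
so $X$ has invertible differential. Each $z\in\Omega$ lies on exactly one
$\partial C_r$, because $\max_t(\scal z{e(t)}-h_r(t))$ is continuous and strictly
decreasing in $r$, non-negative at $r=0$ and non-positive at $r=1$. Thus $X$ is a
diffeomorphism onto $\Omega$, and the function $\psi=r$ has gradient $e/m$. Its
level curves have length $\int_0^{2\pi}h_r\le\int_0^{2\pi}h_1=L$. By Theorem
\ref{thmcyl} a), every smooth $u$ satisfies
\begin{equation}\label{ann}
\int_\Omega\abs{du-iuA}^2\ge
\frac{4\pi^2d(\Phi,\Z)^2}{\big(\int_0^{2\pi}h_1\big)^2}\cdot
\frac{\min m}{\max m}\int_\Omega\abs u^2 .
\end{equation}

In general, put the origin in the interior of $G$, mollify $h_0$ and $h_1$ with a
non-negative kernel, and add a small positive constant. This gives smooth,
positively curved bodies $G_j,F_j$ whose support functions converge uniformly to
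$h_0,h_1$. After dilations with ratios tending to $1$, we have
$G\subset G_j\subset{\rm int}\,F_j\subset F$ for large $j$. Apply \eqref{ann} to
the restriction of $u$ to $F_j\setminus{\rm int}\,G_j$, where the flux is still
$\Phi$, and let $j\to\infty$. This gives \eqref{ann} on $\Omega$. Since
$\min m/\max m\ge\beta/B$, the theorem follows. \qed

\end{document}
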